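\documentclass[aps,prb,twocolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\TS}{\ket{\mathrm{TS}}}
\newcommand{\vac}{\ket{\mathrm{vac}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Interacting Fermion Dynamics with Measurements: Topological Steering in All Ten Symmetry Classes and Its Speed Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhuiyan, Pan, and Jian showed that symmetric Gaussian measurements without post-selection exist in only four of the ten Altland--Zirnbauer classes, and they built topological adaptive circuits for those four. We treat the other six classes (AIII, DIII, AII, CII, C, CI) with interactions. First, we prove that the division into four and six survives arbitrary interactions as a division of time scales. In the six classes, a symmetric finite-range circuit with local feedforward on an $L^d$ lattice needs depth $\Omega[(L/\ln L)^{1/d}]$ to make its trajectories short-range correlated for all inputs, whatever the steady state. In the four classes, depth one suffices. Next, we construct post-selection-free dynamics in the six classes, symmetric in every trajectory, that steer toward a given free-fermion topological state in any dimension. This completes the realization of the tenfold way. One construction needs no memory and no ancillas. A second reaches the target exactly in expected depth $O(L)$, and we prove a matching $\Omega(L)$ lower bound that holds even at constant error.
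\end{abstract}
\maketitle

\section{Introduction}

Frequent measurements can hold a quantum many-body system in a dynamical phase with area-law entanglement~\cite{skinner,li}. Such a phase quickly forgets its initial state and produces short-range-correlated trajectories~\cite{gullans}. For free fermions, the possible phases are organized by the Altland--Zirnbauer (AZ) classes~\cite{az,jian} and carry topological invariants~\cite{pan,xiao}.

Bhuiyan, Pan, and Jian~\cite{bpj} extended the symmetry classification to interacting dynamics. They require the many-body evolution operator (mEO) of every trajectory to commute with the symmetries, and they diagnose topology through the steady-state ensemble. They proved that Gaussian measurements without post-selection are possible only in mEO classes A, AI, BDI, and D. For these four classes they constructed topological adaptive circuits, and in a class-A example they found convergence in $O(1)$ depth numerically. Their subsequent study of domain walls also concerns class A~\cite{bpj2}.

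Much less is known about classes AIII, DIII, AII, CII, C, and CI, which we call \emph{the six classes}. They include the quantum spin Hall insulator and the three-dimensional topological insulator. Reference~\cite{bpj} observed that symmetric non-Gaussian measurements exist in these classes, and asked whether they can realize topological dynamics. It is also unclear whether the special status of the six classes means anything beyond the free-fermion limit.

In this paper, we answer both questions. We first prove a no-go theorem that assumes neither Gaussianity nor a target state. In the six classes, for some symmetric input, a symmetric circuit of depth $t$ leaves mutual information $\Omega(t^{-d})$ across a distance $\Omega(L/t^d)$. Such a circuit also cannot rapidly purify a maximally mixed state into short-range-correlated trajectories. Rapidly relaxing area-law dynamics therefore exists in exactly four mEO classes, with or without interactions.

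We then show that topological dynamics can be realized in the six classes if more time is allowed. We give two post-selection-free constructions, valid in every dimension, and show that the optimal steering depth is $\Theta(L)$.

Several earlier works are close to ours. Non-Abelian symmetry is known to obstruct many-body localization~\cite{potter}, and numerics on an SU(2)-symmetric monitored chain found no area-law phase~\cite{majidy}. Our no-go theorem is a rigorous statement of this kind that covers all circuits and includes antiunitary symmetry. Gunn \emph{et al.}~\cite{gunn1,gunn2} convert given matrix product states into one another by symmetric measurements, for finite unitary groups and with global feedforward. We borrow their idea of bringing measured symmetry charges together and fusing them. Transport-limited convergence has been derived for particular steering protocols~\cite{dorstel}. Yu and Gao~\cite{yu} obtained depth $\Theta(L)$ for the exact unitary preparation of two-dimensional topological states from a product state. That bound has a different origin and applies to classes A and D too. Ours allows measurements and constant error, and concerns steering from unknown inputs.

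\subsection*{Organization of Paper}
\begin{itemize}
\item \textbf{No-Go Theorem (Sec.~\ref{sec:nogo}):} Defines the circuits and states the obstruction to fast relaxation.
\item \textbf{Adaptive Circuit Constructions (Sec.~\ref{sec:steer}):} Gives the two steering protocols and the matching lower bound.
\item \textbf{Appendices:} Prove the no-go theorem (App.~\ref{app:nogo}), the convergence of the memoryless protocol (App.~\ref{app:auto}), and the optimal depth (App.~\ref{app:opt}).
\end{itemize}

\section{Symmetry Constraints on Interacting Dynamics with Measurements}
\label{sec:nogo}

In Sec.~\ref{sec:setting}, we fix the setting and identify the property that the six classes share. In Sec.~\ref{sec:statement}, we state its consequences for dynamics.

\subsection{Symmetry Classes and Adaptive Circuits}
\label{sec:setting}

We work on the periodic lattice $\mathbb{Z}_L^d$ with the $\ell^\infty$ distance. Each site has a fixed number of fermion modes, ancillas included, and Hilbert-space dimension $q$. The symmetry group $G$ acts linearly on the fermion operators, in the same way on every site. Its unitary subgroup $G_0$ contains the fermion parity $P$. Either $G=G_0$, or $G=G_0\cup G_0\Theta$ with $\Theta$ antiunitary. Table~\ref{tab} lists the groups in the convention of Ref.~\cite{bpj}. For classes C, CI, and CII, one often enlarges $G_0$ to SU(2), and we allow both choices.

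We assume that a single site admits a symmetric Gaussian pure state $\ket0$, which in class AII is neither empty nor full. We count the U(1) charge $Q$ and the parity $P$ relative to $\ket0$, and choose phases so that $G$ fixes $\ket0$. The parity of a region $A$ is $P_A$. A state is \emph{symmetric} if its density matrix is invariant under $G$. A vector is \emph{neutral} if $G_0$ fixes it.

\begin{table}[b]
\caption{Symmetry groups of the mEO classes. Here $\mc T$, $\mc C$, and $\mc S$ are time reversal, particle-hole conjugation (with $\mc C^2=P$), and chiral symmetry.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
Class & $G_0$ & $\Theta$ & Odd symmetric pure state\\ \hline
A & U(1) & none & yes\\
AI & U(1) & $\mc T^2=1$ & yes\\
BDI & $\{1,P\}$ & $\mc T^2=1$ & yes\\
D & $\{1,P\}$ & none & yes\\ \hline
DIII & $\{1,P\}$ & $\mc T^2=P$ & no\\
AII & U(1) & $\mc T^2=P$ & no\\
AIII & U(1) & $\mc S$ & no\\
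C & $\langle\mathrm{U}(1),\mc C\rangle$ & none & no\\
CI & $\langle\mathrm{U}(1),\mc C\rangle$ & $\mc T^2=1$ & no\\
CII & $\langle\mathrm{U}(1),\mc C\rangle$ & $\mc T^2=P$ & no
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{lemma}[Parity Constraint]
\label{lem:parity}
In the six classes, every symmetric pure state has $P=+1$.
\end{lemma}
\begin{proof}
In DIII, AII, and CII, $\mc T\psi\propto\psi$ implies $\mc T^2\psi=\psi$, and $\mc T^2=P$. In AIII, C, and CI, a symmetric pure state is an eigenvector of $Q$. Since $\mc S$ or $\mc C$ reverses $Q$, the eigenvalue is zero, and $P=e^{i\pi Q}=1$.
\end{proof}

In the other four classes, each site has a basis of modes whose occupation numbers commute with $G$. Measuring them turns any input into a symmetric product state in one step.

\begin{definition}[Adaptive Circuit]
\label{def:circuit}
Each site carries a classical memory of unlimited size, which may initially hold shared randomness. An adaptive circuit of depth $t\ge1$ and range $v$ has $t$ layers. Each layer acts on a fixed family of disjoint sets of diameter at most $v$. On each set it performs a measurement with parity-even Kraus operators $K_m$, where $\sum_mK_m^\dagger K_m=1$. The measurement may depend on the memories in that set, which are then updated using their contents and the outcome. The circuit is \emph{symmetric} if the mEO of every trajectory commutes with $G$.
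\end{definition}

This definition includes unitary gates, arbitrary interactions, and any feedforward whose signals travel at finite speed. All outcomes are kept with their Born probabilities.

\subsection{No-Go Theorem for Rapid Area-Law Dynamics}
\label{sec:statement}

We probe a circuit with two inputs that differ only at two distant sites.

\begin{definition}[Parity Pair]
States $\sigma_{\rm e},\sigma_{\rm o}$ form a \emph{parity pair} at $(x,y)$ if, for every even operator $O$ supported away from $x$ and $y$,
\begin{equation}
\ev{O}_{\rm e}=\ev{O}_{\rm o},\qquad \ev{P_xO}_{\rm e}=-\ev{P_xO}_{\rm o}.
\label{eq:pair}
\end{equation}
\end{definition}

In the six classes, the one-quasiparticle states of a site contain a representation of $G_0$ together with its conjugate. Hence there is a neutral vector $\ket{\rm s}_{xy}$ with one quasiparticle on each of the two sites. It can be chosen symmetric, because $\Theta$ acts on such vectors as an antilinear involution. Combining $\ket{00}_{xy}$ or $\ket{\rm s}_{xy}$ with \emph{any} common state of the other sites gives a parity pair.

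Set $\delta=1/40$ and
\begin{equation}
N_t=\big\lceil 3200\,[\ln4+8(2vt+1)^d\ln q]\big\rceil=O(t^d).
\label{eq:Nt}
\end{equation}
Let $r\ge1$ be an integer with $2vt+3N_tr<|x-y|$. Between the light cones of $x$ and $y$ we place the shells
\begin{equation}
\Sigma_j=\{z:\ (j-1)r<|z-x|-vt\le jr\}
\end{equation}
for $j=1,\dots,3N_t$. Let $I_j$ be the mutual information, in nats, between the sites inside $\Sigma_j$ and those outside it. We call a pure state \emph{short-ranged} if
\begin{equation}
\sum_j I_j\le\delta^2 .
\label{eq:short}
\end{equation}
This is a weak requirement. If mutual information decays exponentially, it holds for some $r=O(\ln L)$. We measure distances between states by $\Delta=\sqrt{1-F^2}$, where $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$.

\begin{theorem}[Interacting No-Go Theorem]
\label{thm:nogo}
Consider one of the six classes, any adaptive circuit of depth $t$ and range $v$, and any parity pair with shells as above. Let $p_{\rm e}$ and $p_{\rm o}$ be the probabilities, for the two inputs, that the final state of the trajectory is within distance $\delta$ of some symmetric short-ranged pure state. Then
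\begin{equation}
p_{\rm e}+p_{\rm o}\le 4/3 .
\end{equation}
\end{theorem}

In classes A, AI, BDI, and D, the on-site measurement described above gives $p_{\rm e}=p_{\rm o}=1$ at $t=1$. The theorem thus holds in exactly the six classes.

\begin{corollary}[Slow Relaxation]
\label{cor}
There are constants $c,\eta>0$, independent of $L$ and $t$, with the following property. For any symmetric circuit in the six classes with $t^d\le cL$, there are shells as above, of width $r\ge cL/t^d$, such that:

(a) For some neutral symmetric pure input and some $j$, the trajectory average obeys $\overline{I_j}\ge c/t^d$.

(b) Let the input be maximally mixed on the neutral subspace. With probability at least $\eta$, the final state has no short-ranged eigenvector of eigenvalue $\ge1-\eta$.
\end{corollary}

The proofs are in App.~\ref{app:nogo}. Suppose that a dynamics achieves $\overline{I_j}\le L^ae^{-r/\xi}$ for all shells and all neutral symmetric inputs, with fixed $a$ and $\xi$. Part (a) then forces
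\begin{equation}
t=\Omega\big[(L/\ln L)^{1/d}\big].
\label{eq:speed}
\end{equation}
Part (b) shows that the obstruction also appears in the standard purification setting~\cite{gullans}, where no special input is chosen.

We now explain the mechanism. Suppose two symmetric short-ranged states agree on a shell. We can then glue the inside of one to the outside of the other, and the result is again symmetric and pure. By Lemma~\ref{lem:parity}, it is even. The state on a shell therefore determines the parity that the shell encloses. But the two inputs of a parity pair enclose opposite parities, and no signal has reached the shells.

This is not yet a contradiction. Measurements near $x$ and $y$ can change distant parts of a trajectory instantly, as in entanglement swapping, and only the trajectory average is causal. The remaining step is to show that light cones of volume $O(t^d)$ can control at most $O(t^d)$ shells in this way.

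\section{Topological Adaptive Dynamics in the Six Remaining Classes}
\label{sec:steer}

Following Ref.~\cite{bpj}, we regard a symmetric dynamics as topological if it steers the system to a topological state of the same class, with any ancillas left in a product state. Section~\ref{sec:modes} introduces the modes of the target. Section~\ref{sec:auto} gives a memoryless protocol, and Sec.~\ref{sec:opt} gives a protocol of optimal depth.

\subsection{Target States and Their Quasiparticle Modes}
\label{sec:modes}

Let the physical system satisfy the assumptions of Sec.~\ref{sec:setting}, with $2n$ Majorana operators per site collected in a column $\gamma_x$. The symmetries act as $g\gamma_xg^{-1}=O_g\gamma_x$ with real orthogonal $O_g$. The target $\TS$ is a symmetric Gaussian pure state. Its correlation matrix
\begin{equation}
E_{ij}=\tfrac12\ev{\gamma_i\gamma_j}
\end{equation}
is a Hermitian projector with $E^*=1-E$. We assume that its blocks obey $\|E_{xy}\|\le Ce^{-|x-y|/\xi}$, as for a gapped ground state. In class AII, we take a band insulator with the same filling as $\ket0$.

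The target is neutral. In DIII, AIII, and AII, this follows from the proof of Lemma~\ref{lem:parity} and our choice of filling. In C, CI, and CII, the matrices $O_g$ of SU(2) are real linear combinations of those of $\langle\mathrm{U}(1),\mc C\rangle$. They therefore commute with $E$, and the target is a singlet. Since a symmetric dynamics conserves $G_0$ charges, only neutral inputs can be steered to it. Our protocols steer all of them.

Define
\begin{equation}
b=E\gamma/\sqrt2 .
\end{equation}
Up to normalization and a change of basis, these are the overcomplete Wannier modes of Ref.~\cite{bpj}. They are exponentially localized and span the annihilators of $\TS$. They obey $\{b_i,b_j^\dagger\}=E_{ij}$ and $\{b_i,b_j\}=0$. Symmetry of the target means that $O_gEO_g^T$ equals $E$ for unitary $g$ and $E^*$ for antiunitary $g$. In both cases,
\begin{equation}
g\,b_x\,g^{-1}=O_g\,b_x .
\label{eq:cov}
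\end{equation}

\subsection{Memoryless Steering by Pair Measurements}
\label{sec:auto}

A single quasiparticle cannot be removed symmetrically, but a neutral pair can. Let $\mc Z$ be the algebra of complex $2n\times2n$ matrices that commute with $O_g$ for all $g\in G_0$. Choose a basis of $\mc Z$. If $\Theta$ is present, choose it to be fixed by the antilinear involution $M\mapsto O_\Theta^TM^*O_\Theta$. For each basis element $M$, and for equal or neighboring sites $x$ and $y$, the operators
\begin{equation}
J=b_x^TMb_y\qquad\text{and}\qquad J=b_x^\dagger Mb_y
\label{eq:jumps}
\end{equation}
commute with $G$ and annihilate $\TS$. The first removes a pair, and the second moves a quasiparticle. Each defines a symmetric measurement with Kraus operators
\begin{equation}
K_1=\epsilon_0J,\qquad K_0=\sqrt{1-\epsilon_0^2J^\dagger J},
\label{eq:povm}
\end{equation}
where $\epsilon_0>0$ is fixed so that $\epsilon_0\|J\|\le1/2$. These operators are exponentially localized and generally non-Gaussian. Quadratic jump operators with a topological dark state go back to Ref.~\cite{diehl}.

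\begin{theorem}[Memoryless Steering]
\label{thm:auto}
Consider one of the six classes, with $G_0=\mathrm{SU}(2)$ for C, CI, and CII. At each step, perform one of the measurements~\eqref{eq:povm}, chosen uniformly at random. Then $\TS$ is stationary, and for every neutral input the average fidelity with $\TS$ tends to one.
\end{theorem}

The proof is in App.~\ref{app:auto}. This dynamics uses no ancillas and is translation invariant whenever the target is. Together with Ref.~\cite{bpj}, it gives post-selection-free topological dynamics in all ten mEO classes.

\subsection{Steering in Optimal Depth}
\label{sec:opt}

To control the convergence time, we add an ancillary layer. It has one complex mode $a_i$ for each physical Majorana operator, with $ga_xg^{-1}=O_ga_x$. Its empty state $\vac$ is a symmetric product state. Consider
\begin{equation}
U=\exp\Big[\frac\pi2\sum_i\big(a_i^\dagger b_i-b_i^\dagger a_i\big)\Big].
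\label{eq:U}
\end{equation}
The generator has exponentially decaying couplings, and it commutes with $G$ by Eq.~\eqref{eq:cov}. In an orthonormal basis of the range of $E$, it is a sum of independent rotations. Each exchanges one canonical quasiparticle mode of the target with one ancillary mode. Hence, for every physical state $\ket\psi$,
\begin{equation}
U\,\ket\psi\vac=\TS\ket{\tilde\psi}
\label{eq:transfer}
\end{equation}
for some $\ket{\tilde\psi}$, and $U$ fixes $\TS\vac$. This step is a form of the known preparation of a state together with its inverse~\cite{barbarino}, and is related to quasiparticle cooling~\cite{kishony,mo}. It does not change the topology of the two layers combined. For that, the ancillas must be erased by symmetric measurements.

\begin{lemma}[Symmetric Reset]
\label{lem:reset}
There is a symmetric nearest-neighbor adaptive circuit, of expected depth $O(L)$, that takes every neutral state of the ancillary layer to $\vac$. The same holds for the two layers together, with final state $\ket0^{\otimes L^d}\vac$.
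\end{lemma}

The reset pairs up the charged sites at random and fuses each pair. Neutrality forces a fixed fraction of the pairs, on average, to lose charge. The remaining charges are packed into a smaller cube, so the costs of successive rounds form a geometric series. Appendix~\ref{app:opt} gives the details. The full cycle is as follows.

\medskip
\noindent\textbf{Algorithm 1: Symmetric steering toward $\TS$.}
\begin{enumerate}
\item \textbf{Check.} Measure whether each ancillary site is empty. If any is not, reset both layers.
\item \textbf{Transfer.} Apply $U$.
\item \textbf{Erase.} Reset the ancillary layer.
\end{enumerate}

To state the lower bound, let $\Pi$ project onto the states in which the physical layer is $\TS$ and every ancillary site is even. By Lemma~\ref{lem:parity}, this includes $\TS$ times \emph{any} symmetric product state of the ancillas.

\begin{theorem}[Optimal Steering Depth]
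\label{thm:opt}
In each of the six classes and every dimension $d\ge1$:

(a) One cycle of Algorithm 1 takes every neutral state of the two layers exactly to $\TS\vac$, and each step fixes that state. Apart from one application of $U$, the cycle is a symmetric nearest-neighbor circuit of expected depth $O(L)$.

(b) For every fixed $\epsilon>0$, a symmetric circuit of depth $O(L)$, with nearest-neighbor operations only, brings every neutral input to an average overlap at least $1-\epsilon$ with the projector onto $\TS\vac$.

(c) For any ancillary layer, any adaptive circuit with $vt\le L/10$, and any parity pair with $|x-y|=\lfloor L/2\rfloor$, one of the two inputs ends with $\overline{\ev\Pi}\le\frac12+e^{-\Omega(L)}$.
\end{theorem}

\begin{remark}[Comparison with the four classes]
Let the ancillas start in $\vac$, with an arbitrary physical input. In classes A, AI, BDI, and D, we can apply $U$ and then measure symmetric occupation numbers of the ancillas. This gives $\TS$ times a product state. With nearest-neighbor gates and fixed error, it takes depth $O(L^\alpha)$ for every $\alpha>0$ (App.~\ref{app:opt}). In the six classes, the same task takes depth $\Theta(L)$, since the parity pair can be placed in the physical layer.
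\end{remark}

\section{Conclusion and Outlook}

\subsection{Summary of Results}

Interactions remove the need for post-selection in the six classes left open in Ref.~\cite{bpj}. They do not, however, allow fast relaxation. Steering to a free-fermion target takes depth $\Theta(L)$, and reaching any ensemble with exponentially decaying mutual information takes the depth in Eq.~\eqref{eq:speed}. Both lower bounds come from the absence of symmetric pure states of odd parity.

\subsection{Outlook and Future Directions}

Equation~\eqref{eq:speed} is tight up to the logarithm in $d=1$. For $d>1$, we do not know whether an unspecified short-range-correlated ensemble can be reached in depth $o(L)$. We have also not bounded the convergence time of the memoryless protocol or studied noise.

Our lower bounds assume finite-range gates and a finite speed of classical signals. They do not exclude fast preparation from one known product state, and it would be useful to classify the targets for which this is possible. Finally, we have diagnosed topology through the steady state. An invariant of the spacetime bulk for interacting dynamics remains to be constructed.

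\onecolumngrid
\appendix

\section{Proof of the Interacting No-Go Theorem}
\label{app:nogo}

\subsection{Conventions}

Let $X$ and $Y$ be the cubes of radius $vt$ around $x$ and $y$. Order the sites as $X,\Sigma_1,\Sigma_2,\dots$, with $Y$ last, and apply the Jordan--Wigner transformation to the quasiparticle modes of $\ket0$. Even operators on an interval of this order act only on that interval. Each $g\in G$ fixes $\ket0$ and acts linearly on the creation operators of each site, so it remains a product of on-site operators. For a pure state of definite parity, $I_j=S(\text{inside})+S(\text{outside})-S(\Sigma_j)$ involves only intervals and is unchanged. We may therefore use ordinary tensor products. A subscript on a state denotes a marginal.

We use the following standard facts~\cite{tomamichel,watrous}.
\begin{itemize}
\item $\Delta$ is a metric that contracts under channels, and $\frac12\|\rho-\sigma\|_1\le\Delta(\rho,\sigma)\le\sqrt{S(\rho\|\sigma)}$.
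\item By Uhlmann's theorem, any extension or purification of $\rho$ has a counterpart for $\sigma$ at the same distance.
\item For positive operators, $\|A-B\|_1\ge\Tr A+\Tr B-2F(A,B)$ and $F(\sum_iA_i,B)\le\sum_iF(A_i,B)$. The latter follows from $\Tr\sqrt{A+B}\le\Tr\sqrt A+\Tr\sqrt B$.
\end{itemize}

\subsection{A Shell Determines the Parity It Encloses}

The first lemma is the usual decoupling argument, with symmetry added.

\begin{lemma}
\label{lem:repair}
Let $\phi$ be a pure state of definite parity on consecutive regions $A,W,B$, with $I(A:B)\le\epsilon^2$.

(i) There is a channel $\mc R:W\to AW$ with $\Delta(\mc R(\phi_{WB}),\phi)\le2\epsilon$. It can be chosen $G$-covariant if $\phi$ is symmetric.

(ii) There is an even Hermitian operator $O$ on $W$ with $\|O\|\le1$ and $\ev{P_AO}_\phi\ge1-2\epsilon^2$.
\end{lemma}
\begin{proof}
We have $\Delta(\phi_{AB},\phi_A\otimes\phi_B)\le\epsilon$. Purify the two factors by $\alpha_{AA'}$ and $\beta_{B'B}$. Since $\phi_A$ commutes with $P_A$, we can arrange $P_AP_{A'}\ket\alpha=\ket\alpha$ for an involution $P_{A'}$. Uhlmann's theorem gives an isometry $V:W\to A'B'$ with $\Delta(V\phi V^\dagger,\alpha\otimes\beta)\le\epsilon$.

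For (i), let $\mc R$ apply $V$, discard $A'$, prepare a fresh $\alpha_{AA'}$, and apply a channel that inverts $V$ on its range. Replacing $AA'$ leaves $\alpha\otimes\beta$ unchanged, so the error is at most $2\epsilon$. Conjugating the Kraus operators of $\mc R$ by a unitary or antiunitary $g$ gives another channel on the same regions. For symmetric $\phi$, this preserves $\bra\phi\mc R(\phi_{WB})\ket\phi$. We may thus average $\mc R$ over $G$.

For (ii), take $V^\dagger P_{A'}V$ and keep its even part. The odd part does not contribute, because $\phi$ has definite parity.
\end{proof}

Now consider consecutive regions $A,W_1,W_2,B$, and put $W=W_1W_2$. Let
\begin{equation}
\omega(\phi)=\sum_{s=\pm1}\ket s\bra s\otimes\Tr_{AB}\Big[\frac{1+sP_A}2\,\phi\Big]
\end{equation}
be the joint state of $W$ and the enclosed parity. A tilde denotes the flip $s\to-s$. The next lemma rests on gluing two states. Exact gluing lemmas appear in Refs.~\cite{kato,shi} and, for pure states with matching entropies, in Ref.~\cite{zhili}. We need an approximate version with no entropy condition and with constants independent of the size of $W$.

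\begin{lemma}
\label{lem:rigid}
In the six classes, let $\phi$ and $\phi'$ be symmetric pure states. Suppose each obeys $I(A:W_2B)\le\delta^2$ and $I(AW_1:B)\le\delta^2$, where $\delta=1/40$. Then $\Delta(\omega(\phi),\tilde\omega(\phi'))>\delta$.
\end{lemma}
\begin{proof}
Assume that the distance is at most $\delta$. In particular, $\Delta(\phi_W,\phi'_W)\le\delta$.

\textbf{Step 1: Gluing.} Lemma~\ref{lem:repair}(i) gives covariant channels $\mc R_A:W_1\to AW_1$ and $\mc R_B:W_2\to W_2B$ for $\phi$, and likewise $\mc R_A'$ and $\mc R_B'$ for $\phi'$. The state
\begin{equation}
\tau=(\mc R_A'\otimes\mc R_B)(\phi_W)
\end{equation}
is exactly symmetric. By the triangle inequality, $\Tr_A\mc R_A'(\phi_W)$ is within $\delta+2\delta+\delta$ of $\phi_W$. Similarly, $\Tr_B\mc R_B(\phi_W)$ is within $2\delta+\delta$ of $\phi_W'$. Applying $\mc R_B$ and $\mc R'_A$, respectively, gives
\begin{equation}
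\Delta(\tau_{WB},\phi_{WB})\le6\delta,\qquad\Delta(\tau_{AW},\phi'_{AW})\le5\delta .
\label{eq:marg}
\end{equation}

\textbf{Step 2: The glued state is nearly pure.} By Eq.~\eqref{eq:marg}, the channel $\mc R_A\circ\Tr_A$ takes $\tau$ to within $8\delta$ of the pure state $\phi$. The channel $\mc R'_B\circ\Tr_B$ takes $\tau$ to within $8\delta$ of $\phi'$. These channels act on the disjoint regions $AW_1$ and $W_2B$. Purify $\tau$ with a system $e$, and dilate the two channels with environments $f$ and $f'$. Apply both dilations, and call the result $\Psi$.

After the first dilation alone, $ef$ purifies a state within $8\delta$ of $\phi$. The second dilation does not change the marginal on $ef$. Hence $\Psi_{ef}$ is within $8\delta$ of a pure state $\zeta_{ef}$. In the same way, $\Psi_{ef'}$ is within $8\delta$ of a pure state $\zeta'_{ef'}$.

Every extension of a pure state is a product. So $\Delta(\Psi_{eff'},\zeta_{ef}\otimes\mu_{f'})\le8\delta$ for some state $\mu$. Tracing out $f$ gives $\Delta(\zeta'_{ef'},\zeta_e\otimes\mu_{f'})\le16\delta$. Since $\zeta'$ is pure, $\zeta_e$ has an eigenvalue at least $1-256\delta^2$. The state $\Psi_e$ has the nonzero spectrum of $\tau$ and is within $8\delta$ of $\zeta_e$. Therefore
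\begin{equation}
\lambda_{\max}(\tau)\ge1-256\delta^2-8\delta=0.64 .
\end{equation}
This eigenvalue is nondegenerate, so its eigenvector is symmetric. By Lemma~\ref{lem:parity}, the eigenvector is even. Thus $\ev P_\tau>0$.

\textbf{Step 3: The glued state is nearly odd.} Lemma~\ref{lem:repair}(ii) gives an even operator $O$ on $W_1$ with $\ev{P_AO}_\phi=\ev{P_{WB}O}_\phi\ge1-2\delta^2$. The equality holds because $\phi$ is even. Our assumption implies $\ev{P_AO}_{\phi'}\le-1+2\delta^2+2\delta$. By Eq.~\eqref{eq:marg},
\begin{equation}
\ev{P_{WB}O}_\tau\ge1-2\delta^2-12\delta,\qquad\ev{P_AO}_\tau\le-1+2\delta^2+12\delta .
\end{equation}
The operators $O$, $P_A$, and $P_{WB}$ commute, so $(P_{WB}-P_A)O\le|P_{WB}-P_A|=1-P$. It follows that $\ev P_\tau\le-1+4\delta^2+24\delta<0$. This contradicts Step 2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nogo}}

For $k=1,\dots,N_t$, define the window $W^k=\Sigma_{3k-1}\cup\Sigma_{3k}$. Let $A^k$ be the set of sites inside it. Let $\Omega$ be the channel that measures all $P_{A^k}$ and $P_{W^k}$, stores the value $s_k$ of $P_{A^k}$, and discards all sites outside the windows. For a pure state $\phi$ of definite parity, the marginal of $\Omega(\phi)$ on the block $(s_k,W^k)$ is the state $\omega_k(\phi)$ defined above. A tilde now flips every $s_k$.

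\textbf{Step 1: The blocks are nearly independent.} Let $\phi$ be symmetric, pure, and short-ranged. Since $\phi$ is even, measuring $P_{A^l}$ is equivalent to measuring the parity of the complement of $A^l$. Use this for all $l\ge k$. The blocks before $k$ are then obtained from the inside of $\Sigma_{3k-2}$, and block $k$ from its outside. By data processing, their mutual information is at most $I_{3k-2}$. The chain rule gives
\begin{equation}
S\big(\Omega(\phi)\,\big\|\,\pi(\phi)\big)\le\sum_kI_{3k-2}\le\delta^2,\qquad\pi(\phi)\equiv\bigotimes_k\omega_k(\phi).
\end{equation}
Call a state $\rho$ \emph{good} if it is within $\delta$ of such a $\phi$. Then $\|\Omega(\rho)-\pi(\phi)\|_1\le4\delta$. For any two such states $\phi$ and $\phi'$, Lemma~\ref{lem:rigid} applies to every window. Hence
\begin{equation}
F\big(\pi(\phi),\tilde\pi(\phi')\big)\le(1-\delta^2)^{N_t/2}\le e^{-N_t/3200}.
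\label{eq:orth}
\end{equation}

\textbf{Step 2: The averages agree.} Operations outside the forward light cones of $x$ and $y$ touch neither site and receive no information from inside the cones. We may perform them first, and we condition on their outcomes $m_0$ and on the shared randomness. By Eq.~\eqref{eq:pair}, $m_0$ has the same distribution for both inputs. The conditional states $\chi_{\rm e}$ and $\chi_{\rm o}$ again form a parity pair.

The remaining Kraus operators are even and are supported in $X$ or in $Y$. They commute with $P_X$ and with every even operator $O$ supported away from $X\cup Y$. Averaging over their outcomes therefore preserves $\ev O$ and $\ev{P_XO}$. These expectations determine the output of $\Omega$, and reversing the sign of $P_X$ flips every $s_k$. The averaged final states thus obey
\begin{equation}
\Omega(\bar\rho_{\rm e})=\tilde\Omega(\bar\rho_{\rm o}).
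\end{equation}
Let $\Gamma_{\rm e}$ and $\Gamma_{\rm o}$ be the contributions of good trajectories to the two sides. Their traces $g_{\rm e}$ and $g_{\rm o}$ are the conditional probabilities of a good trajectory. With $g=g_{\rm e}+g_{\rm o}$, we obtain
\begin{equation}
\|\Gamma_{\rm e}-\Gamma_{\rm o}\|_1\le2-g .
\label{eq:upper}
\end{equation}

\textbf{Step 3: Counting trajectories.} The Hilbert space of $X\cup Y$ has dimension $D=q^{2(2vt+1)^d}$. For either input, each final state is proportional to $K\chi K^\dagger$, with $K$ acting on $X\cup Y$. These operators lie in a real vector space of dimension at most $D^4$. By Carath\'eodory's theorem for cones, $\Gamma_{\rm e}=\sum_iu_i\Omega(\rho_i)$ with at most $D^4$ good states $\rho_i$, weights $u_i\ge0$, and $\sum_iu_i=g_{\rm e}$. The same holds for $\Gamma_{\rm o}$, with $\tilde\Omega$ and weights $u'_j$.

Replace each term by its product approximation from Step 1. This changes $\Gamma_{\rm e}-\Gamma_{\rm o}$ by at most $4\delta g$ in trace norm. By Eqs.~\eqref{eq:orth} and \eqref{eq:Nt}, the fidelity between the two new sums is at most
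\begin{equation}
\sum_{i,j}\sqrt{u_iu'_j}\;e^{-N_t/3200}\le D^4e^{-N_t/3200}\le\frac14 .
\end{equation}
Therefore $\|\Gamma_{\rm e}-\Gamma_{\rm o}\|_1\ge g-\frac12-4\delta g$. Together with Eq.~\eqref{eq:upper}, this gives $g\le2.5/1.9<4/3$. Averaging over $m_0$ proves the theorem.\hfill$\square$

\subsection{Proof of Corollary~\ref{cor}}

Take $|x-y|=\lfloor L/2\rfloor$ and the largest allowed $r$. For small enough $c$, the condition $t^d\le cL$ ensures that such an $r$ exists and that $r\ge cL/t^d$.

\textbf{Part (a).} Use $\ket{00}_{xy}$ and $\ket{\rm s}_{xy}$, with $\ket0$ on all other sites. Every trajectory is then symmetric and pure. For one of the inputs, Eq.~\eqref{eq:short} fails with probability at least $1/3$. Thus $\sum_j\overline{I_j}\ge\delta^2/3$, and some shell has $\overline{I_j}\ge\delta^2/(9N_t)$.

\textbf{Part (b).} Let $\rho_0$ be the given input. Form a parity pair from $\ket{00}_{xy}$ and $\ket{\rm s}_{xy}$, with the other sites maximally mixed on their own neutral subspace. Then $\sigma_{\rm e},\sigma_{\rm o}\le\Lambda\rho_0$, where $\Lambda$ is the ratio of the neutral dimensions for $L^d$ and $L^d-2$ sites. For $M$ modes, the neutral dimension is
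\begin{equation}
2^{M-1},\qquad\binom M{\nu M},\qquad\frac12\Big[\binom M{M/2}+2^{M/2}\Big],\qquad\frac1{M/2+2}\binom{M+2}{M/2+1}
\end{equation}
for $G_0=\{1,P\}$, U(1) at filling fraction $0<\nu<1$, $\langle\mathrm U(1),\mc C\rangle$, and SU(2), respectively. In each case, $\Lambda$ is bounded independently of $L$.

Suppose (b) fails for some $\eta<1/2$. Then, outside a set of records of probability less than $\eta$, the final state has a short-ranged eigenvector $\phi_m$ with eigenvalue at least $1-\eta$. This eigenvalue is nondegenerate, so $\phi_m$ is symmetric.

Now use either input $\sigma$ of the pair. Each mEO obeys $V_m\sigma V_m^\dagger\le\Lambda V_m\rho_0V_m^\dagger$. The exceptional records thus have probability at most $\Lambda\eta$. On the other records, the total weight orthogonal to $\phi_m$ is at most $\Lambda\eta$. By Markov's inequality, $p_{\rm e},p_{\rm o}\ge1-\Lambda\eta(1+\delta^{-2})$. For small enough $\eta$, this contradicts Theorem~\ref{thm:nogo}.\hfill$\square$

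\section{Convergence of the Memoryless Protocol}
\label{app:auto}

Here we prove Theorem~\ref{thm:auto}. Let $\mc A$ be the unital complex algebra generated by the operators in Eq.~\eqref{eq:jumps}.

\textbf{Step 1: $\mc A$ contains every neutral pair annihilator.} We show by induction along a lattice path that $b_x^TMb_z\in\mc A$ for all sites $x,z$ and all $M\in\mc Z$. Let $z$ be a neighbor of $y$, and let $M,N\in\mc Z$. Then
\begin{equation}
[\,b_x^TMb_y,\;b_y^\dagger Nb_z\,]=b_x^TME_{yy}Nb_z+(E_{xy}Nb_z)^TMb_y .
\end{equation}
All blocks of $E$ lie in $\mc Z$, so the last term is a combination of generators. It remains to check that the matrices $ME_{yy}N$ span $\mc Z$.

For $G_0=\{1,P\}$ or SU(2), $\mc Z$ is a full matrix algebra, and $E_{yy}\ne0$ because its trace is $n$. For $G_0=\mathrm U(1)$, $\mc Z$ is a sum of two matrix algebras. The two components of $E_{yy}$ have traces equal to the mean numbers of particles and holes on the site, and both are positive. In all cases, the two-sided ideal generated by $E_{yy}$ is $\mc Z$.

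\textbf{Step 2: The target is reachable.} Neutral vectors are spanned by products of neutral pair creators acting on $\TS$. For $\{1,P\}$, any two quasiparticles form a neutral pair. For U(1), we pair opposite charges. For SU(2), valence-bond states span the singlets. By Step 1, for every nonzero neutral $\psi$ there is thus a product $w$ of generators with $\bra{\rm TS}w\ket\psi\neq0$. Up to a nonzero factor, $w$ is the mEO of a possible trajectory.

\textbf{Step 3: Convergence.} Work on the neutral subspace, with averaged one-step channel $\mc E$. Put $\Pi_0=\TS\bra{\rm TS}$ and $\Pi_T=(\mc E^\dagger)^T(\Pi_0)$, so that $0\le\Pi_T\le1$. Every $K_1$ annihilates the target and every $K_0$ fixes it. Hence $\Pi_T\TS=\TS$. In particular $\Pi_1\ge\Pi_0$, and so $\Pi_T$ increases with $T$.

By Step 2, the $\Pi_T$ have no common kernel. In finite dimension, it follows that $1-\Pi_T\le(1-\lambda)(1-\Pi_0)$ for some $T$ and some $\lambda>0$. Iterating gives $1-\Pi_{kT}\le(1-\lambda)^k$.\hfill$\square$

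\section{Symmetric Reset and the Optimal Depth}
\label{app:opt}

\subsection{Symmetric Measurements}

\begin{lemma}
\label{lem:instr}
Let $\mc X$ and $\mc Y$ be $G$-invariant subspaces on one or two sites. Suppose every irreducible representation of $G_0$ in $\mc X$ also occurs in $\mc Y$. Then there are operators $K_m$ that commute with $G$, have range in $\mc Y$, and obey $\sum_mK_m^\dagger K_m=\Pi_{\mc X}$, the projector onto $\mc X$.
\end{lemma}
\begin{proof}
Decompose $\mc X$ into orthogonal irreducible subspaces of $G_0$. Map the $j$th into $\mc Y$ by a partial isometry $A_j$ that commutes with $G_0$. If there is no $\Theta$, we are done. Otherwise, the operators $\bar A_j=\Theta A_j\Theta^{-1}$ have the same properties. Since $\Theta^2\in G_0$, we have $\Theta\bar A_j\Theta^{-1}=A_j$. The operators $(A_j+\bar A_j)/2$ and $(A_j-\bar A_j)/2i$ therefore commute with $G$. Their contributions sum to $\frac12\sum_j(A_j^\dagger A_j+\bar A_j^\dagger\bar A_j)=\Pi_{\mc X}$.
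\end{proof}

These operators are even because $P\in G_0$. Adding $1-\Pi_{\mc X}$ makes them a complete measurement.

\subsection{Proof of Lemma~\ref{lem:reset}}

Here a site means its ancillary part or both of its parts, according to which reset is performed. The identity component $G_{\rm c}$ of $G_0$ is trivial, U(1), or SU(2), and $G_0/G_{\rm c}$ has order at most two. In the three cases, define the \emph{weight} to be $0$, $|Q|$, or twice the spin. Let $w_x$ be the weight of site $x$, with maximum value $\bar w$. Let $w_{12}$ be the joint weight of two sites. These observables commute with $G$ and with one another, and $w_{12}\le w_1+w_2$.

\textbf{Fusion.} Any irreducible representation of weight $w$ on two sites also occurs in the subspace $w_1+w_2=w$. We check this case by case.
\begin{itemize}
\item For U(1), the charges of a site form an interval of integers containing zero. Charges of opposite sign can thus be replaced by their sum and zero.
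\item For SU(2), a site carries every spin $0,\frac12,\dots,\bar w/2$. We couple two spins that add up to $w/2$.
\item For $\langle\mathrm U(1),\mc C\rangle$, there is one irreducible representation for each $w>0$, and the U(1) argument applies. At $w=0$, both signs of $\mc C$ occur on one site. Indeed, the ancillary modes include at least two doublets, whose singlet and $Q=0$ triplet have opposite signs.
\end{itemize}
To \emph{fuse} two sites, we measure $w_{12}$ and use Lemma~\ref{lem:instr} to map into the subspace where $w_1+w_2$ equals the outcome. We then measure the new $w_1$ and $w_2$.

\textbf{Stage 1: Removing the weight.} Measure every $w_x$, and call a site \emph{active} if $w_x>0$. In each round, order the $m$ active sites uniformly at random and fuse consecutive pairs. The state remains neutral throughout.

Let $\mathbf T_x$ denote $Q_x$ or twice the spin vector. It vanishes on inactive sites, and $\sum_x\mathbf T_x$ annihilates the state. If $m>0$, summing over active sites gives
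\begin{equation}
\sum_{x\ne y}\ev{\mathbf T_x\cdot\mathbf T_y}=-\sum_x\ev{\mathbf T_x^2}<0 .
\end{equation}
In particular, $m\ge2$. When $w_{12}=w_1+w_2$, we have $\mathbf T_1\cdot\mathbf T_2=w_1w_2\ge1$. In all cases, $\mathbf T_1\cdot\mathbf T_2\ge-\bar w(\bar w+2)$. The probability $p$ that a random pair loses weight therefore obeys $0>(1-p)-p\,\bar w(\bar w+2)$, that is, $p>(\bar w+1)^{-2}$.

Let $\mc W_j$ be the total weight after $j$ rounds. The next round has $\lfloor m/2\rfloor\ge\mc W_j/(3\bar w)$ pairs. Hence
\begin{equation}
\mathbb E\,\mc W_j\le\bar wL^d(1-\kappa)^j,\qquad\kappa=\frac1{3\bar w(\bar w+1)^2}.
\label{eq:decay}
\end{equation}
The stage ends with probability one. It is absent when $G_{\rm c}$ is trivial.

\textbf{Depth of Stage 1.} The fermionic swap of two sites commutes with $G$. Any permutation of a $d$-dimensional grid of side $\ell$ can be carried out by $O(d\ell)$ layers of nearest-neighbor swaps~\cite{alon}. Suppose that before round $j+1$ all active sites lie in a corner cube of side $\ell_j$, with $\ell_0=L$.

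The memory at the corner collects the outcomes from this cube, draws the ordering, and distributes instructions. Swaps then place the active sites, in that order, along a snake path through the corner cube of side $\ell_{j+1}=\lceil m^{1/d}\rceil\le2\mc W_j^{1/d}$. The pairs are now adjacent and are fused in $O(1)$ layers. The round takes depth $O(\ell_j)$, classical communication included. By Jensen's inequality and Eq.~\eqref{eq:decay},
\begin{equation}
\mathbb E\sum_j\ell_j\le L+2\bar w^{1/d}L\sum_{j\ge0}(1-\kappa)^{j/d}=O(L).
\end{equation}

\textbf{Stage 2: Removing the $\mathbb Z_2$ charge.} Now $G_{\rm c}$ acts trivially on each site. If $G_0/G_{\rm c}$ has order two, measure its charge on every site. This measurement commutes with $G$, and neutrality makes the number of charged sites even. Route them into adjacent pairs in depth $O(L)$. Each pair and each remaining site is then neutral. Lemma~\ref{lem:instr} maps each to its reference state.\hfill$\square$

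\subsection{Proof of Theorem~\ref{thm:opt}}

\textbf{Part (a).} After Step 1 of the algorithm, the state is $\ket\psi\vac$ with $\psi$ neutral. Equation~\eqref{eq:transfer} turns it into $\TS\ket{\tilde\psi}$. The total state and $\TS$ are neutral, so $\tilde\psi$ is neutral too. Step 3 therefore gives $\TS\vac$. On this state, the check finds nothing, $U$ acts trivially, and the reset returns $\vac$.

\textbf{Part (b).} The generator of $U$ is a sum of terms on at most two sites. Each term commutes with $G$ and has norm $O(e^{-|x-y|/\xi})$. Dropping the terms beyond a range $R=O(\ln L)$ changes $U$ by at most $\epsilon/8$.

For a sum of anti-Hermitian terms, a Suzuki product formula of even order $k$ and step $h$ has error $O(C_kh^{k+1})$ per step. Here $C_k$ is the sum of the norms of all nested commutators of $k+1$ terms~\cite{childs}. Exponential decay gives $C_k=O(L^d)$, so $O(L^{d/k})$ steps achieve error $\epsilon/8$. The coefficients of the formula are real, so every factor commutes with $G$.

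We group the terms into $O(R^{2d})$ sets, each with disjoint bounding boxes. Each set is applied with $O(R)$ layers of swaps. The resulting symmetric nearest-neighbor circuit approximates $U$ to within $\epsilon/4$. Its depth is $O(L^{d/k}R^{2d+1})$, which is $O(L^\alpha)$ for any $\alpha>0$ if $k$ is large enough. This argument applies in all ten classes.

Stop the ideal algorithm at $2/\epsilon$ times the bound on its expected depth. By Markov's inequality, it has finished with probability at least $1-\epsilon/2$. Replacing $U$ by its approximation lowers the final overlap by at most $\epsilon/2$.

\textbf{Part (c).} We use a light-cone argument in the manner of Ref.~\cite{bhv}. Let $A$ be the cube of radius $L/8$ around $x$. Let $W$ be the shell from there out to radius $L/4$, and let $B$ be the rest. For large $L$, the two light cones lie in $A$ and in $B$.

The restriction of $E$ to $AB$ differs from its block-diagonal part by $e^{-\Omega(L)}$ in norm. The entropy of a Gaussian state is half the sum of the binary entropies of the eigenvalues of its correlation matrix. By Weyl's inequality and continuity of the binary entropy, the target has $I(A:B)=\epsilon_L^2$ with $\epsilon_L=e^{-\Omega(L)}$.

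Apply Lemma~\ref{lem:repair}(ii) to $\TS$, obtaining an operator $O$ on the physical modes of $W$. Put $Z=(1-P_AO)/2$, where $P_A$ now includes the ancillas. Then $0\le Z\le1$. The ancillary sites are even on the range of $\Pi$, so $\Pi Z\Pi\le\epsilon_L^2\Pi$. The triangle inequality then gives, for any state,
\begin{equation}
\sqrt{\ev Z}\le\epsilon_L+\sqrt{1-\ev\Pi}.
\end{equation}
By Step 2 in the proof of Theorem~\ref{thm:nogo}, the averaged outputs of the two inputs have opposite values of $\ev{P_AO}$. One of them thus has $\ev Z\ge1/2$. For that input, $\overline{\ev\Pi}\le\frac12+\sqrt2\,\epsilon_L$.\hfill$\square$

\twocolumngrid
\end{document}
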